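\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\title[Wave break-down is undecidable]{Wave break-down is undecidable for a traffic flow model with look-ahead dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35L67, 03D35}
\keywords{nonlocal conservation law, traffic flow, critical threshold, shock formation, undecidability}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\pa{\partial}
\def\ubar{\bar{u}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\be{\mathbf{e}}
\def\bw{\mathbf{w}}
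\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We construct a positive look-ahead kernel, described by finitely many rational numbers, for which the Arrhenius traffic flow model on a ring road simulates a universal computer. The solution breaks down in finite time if the computation halts, and is globally smooth otherwise. Consequently, the model has no sharp critical threshold that can be checked by an algorithm, even for trigonometric polynomial data close to a uniform flow.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the traffic flow model with Arrhenius look-ahead interaction
\begin{equation}\label{main}
\begin{cases}
\pa_tu+\pa_x\big(f(u)e^{-\ubar}\big)=0,& t>0,\ x\in\R,\\
u(0,x)=u_0(x),&x\in\R,
\end{cases}
\qquad \ubar=K*u .
\end{equation}
The unknown $u\in[0,1]$ is the density of cars, and the standard flux is $f(u)=u(1-u)$. The kernel $K\geq0$ is supported in $(-\infty,0]$, so drivers react only to the traffic in front of them.

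A smooth datum is \emph{subcritical} if its solution stays smooth for all time. It is \emph{supercritical} if the slope blows up in finite time. This \emph{wave break-down} models the onset of a traffic jam. The basic problem is to tell the two cases apart by inspecting $u_0$. We prove that, for general look-ahead kernels, no algorithm can do so.

\subsection{Critical thresholds for look-ahead kernels}
A condition on the data that separates the two behaviors exactly is called a \emph{sharp critical threshold}. The notion comes from the work of Engelberg, Liu and Tadmor \cite{ELT} on the Euler--Poisson equations.

Model \eqref{main} was introduced by Sopasakis and Katsoulakis (SK) \cite{SK}, with a kernel that is constant on $(-L,0)$. Kurganov and Polizzi \cite{KP} proposed a linear kernel. Sufficient conditions for break-down were found in \cite{LiLi,LL,Lee}, and were recently improved by Chen, Luo and Yin \cite{CLY}. These results do not characterize the supercritical data.

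A sharp threshold was found by Lee and Tan \cite{LT} for the kernel $K=1_{(-\infty,0)}$. An integrable smooth datum is subcritical exactly when $u_0'\leq\sigma(u_0)$ everywhere, and their threshold function is $\sigma(u)=u(1-u)$. Hamori and Tan \cite{HT} extended the result to a large class of fluxes. Both proofs rest on the identity $\pa_x\ubar=-u$. They leave open whether a sharp threshold can be found for a general kernel, perhaps in a more complicated, nonlocal form.

\subsection{Computation in differential equations}
Finite-dimensional flows can simulate Turing machines \cite{Moore,AMP}. Blowup is undecidable for polynomial ODEs \cite{GBC}, and so is Lyapunov stability \cite{Korda}. Tao \cite{Tao16,Tao17} proposed computation as a route to blowup in PDEs, and proved universality for potential wells and nonlinear wave systems. Universality is also known for Euler flows on suitable manifolds \cite{CMPP,CMP} and for reaction--diffusion systems \cite{TU}. These constructions design a multi-component nonlinearity or a metric. Equation \eqref{main} has one unknown, one space variable and a prescribed nonlinearity. Only the convolution kernel is at our disposal.

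\subsection{Main result}
We work on a ring road, that is, with $1$-periodic solutions. We assume that $f\in C^\infty(0,1)$, and that at some rational $u_*\in(0,1)$
\begin{equation}\label{flux}
f(u_*)>0,\quad f'(u_*)=0,\quad f''(u_*)<0,\qquad
\frac{f''(u_*)}{f(u_*)},\ \frac{f'''(u_*)}{f(u_*)}\in\Q .
\end{equation}
This covers $u(1-u)$, and the fluxes $u(1-u)^\gamma$ of \cite{ST,HT} with rational $\gamma>0$. Let $\mathcal X$ be the set of smooth $1$-periodic functions with values in $(0,1)$ and mean $u_*$, with the $C^1$ distance. A trigonometric polynomial is called \emph{rational} if its sine and cosine coefficients are rational. Our kernels have the form
\begin{equation}\label{kernel}
K(x)=\begin{cases}2\pi\eta x+P(x),&-1<x<0,\\0,&\text{otherwise},\end{cases}
\end{equation}
where $\eta>0$ is rational, $P$ is a rational $1$-periodic trigonometric polynomial, and $K>0$ on $(-1,0)$.

A \emph{counter machine} has finitely many states and finitely many counters with values in $\mathbb N=\{0,1,\dots\}$. Every state other than the halting state carries an instruction of one of two types:
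\begin{itemize}
\item add $1$ to counter $l$ and go to state $q'$;
\item if counter $l$ is zero go to $q'$, otherwise subtract $1$ from it and go to $q''$.
\end{itemize}
On input $N$, the machine starts in a fixed non-halting state with counters $(N,0,\dots,0)$. Let $\cT(N)\in\{1,2,\dots,\infty\}$ be its running time. Every recursively enumerable subset of $\mathbb N$ equals $\{N:\cT(N)<\infty\}$ for some counter machine \cite{Minsky}.

\begin{theorem}[Break-down is equivalent to halting]\label{thm:main}
Assume \eqref{flux}. For every counter machine there are a kernel \eqref{kernel} and an algorithm with the following property. Given $N\in\mathbb N$ and a rational $\epsilon_0>0$, the algorithm returns an open ball $B_N\subset\mathcal X$ lying within distance $\epsilon_0$ of the uniform flow $u_*$. Its radius is rational, and its center is a rational trigonometric polynomial whose degree is bounded independently of $N$ and $\epsilon_0$. Moreover:
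\begin{itemize}
\item If $\cT(N)=\infty$, every $u_0\in B_N$ is \textbf{subcritical}. The solution of \eqref{main} is smooth for all time, and $\|u(t)-u_*\|_{L^\infty}=O(t^{-1/2})$.
\item If $\cT(N)<\infty$, every $u_0\in B_N$ is \textbf{supercritical}. There is a finite time $T_*\geq\cT(N)$ such that $u$ stays in a compact subset of $(0,1)$ on $[0,T_*)$, while
\[\limsup_{t\to T_*}\|\pa_xu(t)\|_{L^\infty}=\infty.\]
\end{itemize}
\end{theorem}

\begin{theorem}[No computable sharp threshold]\label{thm:undec}
Assume \eqref{flux}. There is a single kernel \eqref{kernel} for which the following hold.
\begin{enumerate}
\item No algorithm decides whether a given rational trigonometric polynomial in $\mathcal X$ is subcritical.
\item Consider any algorithm on such data that accepts only subcritical ones, and is allowed to run forever. Then every neighborhood of $u_*$ contains an open ball of subcritical data, none of which is accepted.
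\item No computable function of such data bounds the break-down times of the supercritical ones.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) shows that the gap between subcritical and supercritical conditions cannot be closed, and that the obstruction is not confined to borderline data. It applies to any effective list of sufficient conditions, local or nonlocal. It also applies to a search through all proofs in a sound, effectively axiomatized theory.
\end{remark}

\begin{remark}
If $u$ solves \eqref{main}, then $u(t/L,x/L)$ solves it with the kernel $L^{-1}K(x/L)$. For $L$-periodic solutions, adding a constant to the kernel on $(-L,0)$ only changes the unit of time. Hence both theorems hold on a ring of any integer length $L$, with the kernel $\big(1+L^{-1}K(x/L)\big)1_{(-L,0)}$. This is uniformly within $O(1/L)$ of the SK kernel $1_{(-L,0)}$, whose limit as $L\to\infty$ is the kernel of \cite{LT}. Our kernels are not monotone, however; see Section \ref{sec:close}.
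\end{remark}

The proof uses a kernel for which finitely many Fourier modes are neutral at $u_*$ and all others are damped. The intensities of the neutral modes follow a competitive Lotka--Volterra system, which we program through the damped modes. The solution decays as it computes, so the total error stays small over an infinite run. Halting activates four resonant modes, which grow explosively from any amplitude and force a shock.

Section \ref{sec:local} contains the local theory, and Section \ref{sec:kernel} constructs the kernel. In Section \ref{sec:valid} we justify the amplitude equations and derive a break-down criterion. The two theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:close} discusses their scope. The program run by the amplitudes is written in Appendix \ref{sec:app}.

\section{Local wellposedness and slope dynamics}\label{sec:local}
\subsection{Reformulation}
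Put $v=u_*-u$ and $F(v)=f(u_*-v)/f(u_*)$. By \eqref{flux},
\[\log F(v)=-av^2+a'v^3+O(v^4),\qquad a,a'\in\Q,\quad a>0 .\]
Multiply $x$ by $2\pi$, and $t$ by $2\pi f(u_*)\exp(-u_*\int K)$. Then $v$ is $2\pi$-periodic, has mean zero, and solves
\begin{equation}\label{eq:v}
\pa_tv=\pa_x\big(F(v)e^{W}\big),\qquad W=\cK v,\qquad \pa_xW=\cL v .
\end{equation}
Here $\cK$ and $\cL$ are the Fourier multipliers on mean-zero functions with symbols
\[\hat K(m)=\int_{-1}^0K(x)e^{-2\pi imx}dx\qquad\text{and}\qquad\lambda_m=im\hat K(m).\]
The linearization of \eqref{eq:v} at zero is $\pa_tv=\cL v$.

We shall prescribe $\lambda_m=\overline{\lambda_{-m}}\in\Q(i)$ on a finite symmetric set $\cS\subset\mathbb Z\setminus\{0\}$, independently of $\eta\in(0,1)$. For all other $m\neq0$ we take $\lambda_m=-\eta$. This is achieved by \eqref{kernel} with
\[P(x)=P_0+\sum_{m\in\cS}\frac{\lambda_m+\eta}{im}\,e^{2\pi imx},\]
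where a large rational $P_0$ makes $K$ positive. Thus $\cL=-\eta+\cL_1$, and the symbol of $\cL_1$ is supported in $\cS$ and bounded uniformly in $\eta$.

Throughout, $\|\cdot\|$ is the $L^2$ norm. \emph{The constants $c,C>0$, and those in $O(\cdot)$, do not depend on $\eta$ or on the solution.}

\subsection{Regularity criterion}
The operator $\cK$ maps $H^s$ to $H^{s+1}$, and $L^\infty$ to $W^{1,\infty}$. Therefore the standard energy estimate
\[\frac{d}{dt}\|v\|_{H^s}\leq C\big(1+\|\pa_xv\|_{L^\infty}\big)\|v\|_{H^s},\qquad s\geq2,\]
holds while $u$ stays in a fixed compact subset of $(0,1)$, as in \cite[Section 2]{LT}. Each datum in $\mathcal X$ has a unique local smooth solution. It can be continued as long as $\pa_xv$ is bounded and $u$ stays in such a compact set.

Let $d=\pa_xv$. Along a characteristic $\dot X=-F'(v)e^W$,
\[\dot v=Fe^W\cL v,\qquad
\dot d=e^W\big(F''d^2+2F'W_xd+F(W_x^2+W_{xx})\big).\]
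Also $W_{xx}=-\eta d+\pa_x\cL_1v$. So, when $\mu=\|v(t)\|_{L^\infty}$ is small,
\begin{equation}\label{eq:riccati}
\dot v=O(\mu),\qquad \dot d=-\big(2a+O(\mu)\big)d^2-\big(\eta+O(\mu)\big)d+O(\mu).
\end{equation}

\section{Construction of the kernel}\label{sec:kernel}
\subsection{A switching system}
We first state the finite-dimensional dynamics to be realized. Given a finite index set $\cC$, linear forms $\ell_k,\ell_*$ on a Euclidean space, and vectors $w_k$, consider
\begin{equation}\label{eq:switch}
\frac{dz}{ds}=\frac{\sum_{k\in\cC}e^{\ell_k(z)+b_k(s)}\,w_k}{\sum_{k\in\cC}e^{\ell_k(z)+b_k(s)}},
\qquad
\theta(s)=\frac{e^{\ell_*(z)}}{\sum_{k\in\cC}e^{\ell_k(z)+b_k(s)}} .
\end{equation}
The functions $b_k$ represent errors, and $\theta$ is the output.

\begin{proposition}[Robust simulation]\label{prop:machine}
For every counter machine there are rational $\ell_k,\ell_*,w_k$ and a number $Z_*$ with the following property. From integers $N\geq0$ and $Z_0\geq\max\{Z_*,(N+1)^2\}$ one can compute a rational vector $z^0=O(Z_0^2)$. For all continuous $b_k$ with $|b_k|\leq1$, the solution of \eqref{eq:switch} with $z(0)=z^0$ satisfies
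\[\sup_{0\leq s<\cT(N)}\theta+\int_0^{\cT(N)}\theta\,ds\leq\frac1{Z_0},
\qquad\text{and}\qquad \sup_{s\geq0}\theta\geq Z_0\ \text{ if }\ \cT(N)<\infty .\]
\end{proposition}

The proof is in Appendix \ref{sec:app}. From now on the machine is fixed, and we label $\cC=\{5,\dots,J\}$. The indices $1,2,3,4$ are reserved for the resonant quartet.

\subsection{The amplitude equations}
Let $\Omega$ be a large integer. Define wave numbers and frequencies by
\begin{gather*}
n_j=10^{J-j}\quad(2\leq j\leq J),\qquad n_1=-(n_2+n_3+n_4),\qquad \nu=|n_1|,\\
(\omega_1,\omega_2,\omega_3,\omega_4)=(0,-2\Omega,\Omega,\Omega),\qquad \omega_j=j\Omega\quad(j\in\cC).
\end{gather*}
Mode $1$ is the only stationary one, and $|n_j|<\nu$ for $j\geq2$. For $A\in\mathbb C^J$ put $r=\sum_{j=1}^J|A_j|$. We extend the notation to negative indices by $n_{-j}=-n_j$, $\omega_{-j}=-\omega_j$ and $A_{-j}=\bar A_j$. Set
\[Q_{jk}=2an_jn_k-\omega_j\omega_k .\]
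Comparing powers of ten shows that, for integers $m_j$ with $\sum_{j=1}^J|m_j|\leq4$,
\begin{equation}\label{eq:nonres}
\sum_{j=1}^Jm_jn_j=0\quad\Longrightarrow\quad (m_j)=0\ \text{ or }\ (m_j)=\pm(1,1,1,1,0,\dots,0).
\end{equation}
With indices of both signs, let
\[\cS_1=\{n_j\},\qquad \cS_2=\{n_j+n_k:k\neq-j\},\qquad \cS=\cS_1\cup\cS_2 .\]
By \eqref{eq:nonres}, $\cS_1$ and $\cS_2$ are disjoint and do not contain $0$. The only coincidences among the sums in $\cS_2$ come from $n_1+n_2+n_3+n_4=0$. Since also $\omega_1+\omega_2+\omega_3+\omega_4=0$, we may define
\begin{equation}\label{eq:symbol}
\lambda_{n_j}=i\omega_j,\qquad \lambda_m=i(\omega_j+\omega_k)-\frac1{\rho_m}\quad\text{for }m=n_j+n_k\in\cS_2 .
\end{equation}
The numbers $\rho_m=\overline{\rho_{-m}}\in\Q(i)$ will be chosen with $\re\rho_m>0$. Then $\re\lambda_m<0$ on $\cS_2$.

Our approximate solution is $U(A)=U_1+U_2=\pa_x\Phi$, where $\Phi=\Phi_1+\Phi_2$ and
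\[\Phi_1=\sum_jA_je^{in_jx},\qquad
\Phi_2=\frac12\sum_{k\neq-j}\rho_{n_j+n_k}Q_{jk}A_jA_ke^{i(n_j+n_k)x}.\]
These two sums run over indices of both signs.

\begin{lemma}\label{lem:normal}
There is a vector field $V$ on $\mathbb C^J$, of the form
\[V_j(A)=i\omega_jA_j+A_j\sum_{k=1}^Jg_{jk}|A_k|^2+1_{\{j\leq4\}}\,\gamma_j\prod_{1\leq k\leq4,\ k\neq j}\bar A_k,\]
such that, for small $r$,
\[\cR:=\pa_x\big(F(U)e^{\cK U}\big)-DU(A)V(A)=\cR_3+O(r^4)\quad\text{in }C^1 .\]
Here $\cR_3$ is cubic in $(A,\bar A)$, and is a trigonometric polynomial of degree at most $3\nu$ with no modes in $\cS_1$. Its coefficient at $3n_1$ is $c_0A_1^3$, with $c_0\neq0$. None of these objects depends on $\eta$. The coefficients are
\begin{align}
g_{jk}&=-\rho_{n_j+n_k}Q_{jk}(Q_{jk}+Q_{kk})-\rho_{n_j-n_k}Q_{jk}(Q_{jk}-Q_{kk})+i\varpi_{jk}\quad(j\neq k),\label{eq:gjk}\\
g_{jj}&=-\rho_{2n_j}Q_{jj}^2+i\varpi_{jj},\label{eq:gjj}\\
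\gamma_j&=-2i\prod_k\omega_k+6ia'\prod_kn_k-\sum_k\rho_{n_j+n_k}Q_{lm}(Q_{jk}+Q_{kk}).\label{eq:gamma}
\end{align}
The numbers $\varpi_{jk}\in\Q$ do not depend on the $\rho$'s. In \eqref{eq:gamma}, $k$ runs over $\{1,2,3,4\}\setminus\{j\}$, and $\{j,k,l,m\}=\{1,2,3,4\}$.
\end{lemma}

\begin{proof}
Write $V_j=i\omega_jA_j+C_j$, with $C_j$ cubic and still to be chosen. Set
\[\Psi=D\Phi(A)V(A)-\sum_{k=1}^JQ_{kk}|A_k|^2,\qquad E=\log(1+\Psi)-\log F(U)-\cL\Phi .\]
Denote by $\Psi_p$ and $E_p$ the homogeneous parts of degree $p$. By \eqref{eq:symbol}, $E_1=0$ and
\[\Psi_2-\cL\Phi_2=\frac12\sum_{j,k}Q_{jk}A_jA_ke^{i(n_j+n_k)x}=\frac12\Psi_1^2-aU_1^2,\]
where the sum includes $k=-j$. Hence $E_2=0$. Next, $\Psi_3=\sum_jC_je^{in_jx}$ and
\[E_3=\Psi_3-\Big(\Psi_1\Psi_2-2aU_1U_2-\frac13\Psi_1^3+a'U_1^3\Big).\]
We define $C_j$ to be the coefficient of $e^{in_jx}$ in the parentheses. With $k,l,m$ of both signs in the last two sums, this is
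\begin{align*}
C_j={}&-i\omega_jA_j\sum_{k=1}^JQ_{kk}|A_k|^2
+\frac12\sum_{\substack{n_k+n_l+n_m=n_j\\ l\neq-m}}\rho_{n_l+n_m}Q_{lm}(Q_{kl}+Q_{km})A_kA_lA_m\\
&+i\sum_{n_k+n_l+n_m=n_j}\Big(\frac13\omega_k\omega_l\omega_m-a'n_kn_ln_m\Big)A_kA_lA_m .
\end{align*}
By \eqref{eq:nonres}, a contributing triple consists either of $j$ and a pair of opposite indices, or of the negatives of the other three quartet indices. Collecting these terms gives \eqref{eq:gjk}--\eqref{eq:gamma}.

Since $\cK U=\cL\Phi$, we have
\[F(U)e^{\cK U}=(1+\Psi)e^{-E}=1+\Psi-E_3+O(r^4)\quad\text{in }C^2 .\]
Differentiation gives the claim with $\cR_3=-\pa_xE_3$. Only the triple $(1,1,1)$ reaches the wave number $3n_1$. As $\omega_1=0$, the corresponding coefficient of $E_3$ is $(-\rho_{2n_1}Q_{11}^2+ia'n_1^3)A_1^3$. The factor in parentheses has negative real part, so $c_0\neq0$.
\end{proof}

\subsection{Choice of the coefficients}
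Realizing prescribed dynamics on the neutral modes of a scalar PDE is an idea from parabolic theory; see \cite{Pol}. Here the required freedom comes from the numbers $\rho_m$.

\begin{lemma}\label{lem:tune}
Fix $\Omega$ large, and then a small rational $\delta>0$. There are $\tau_1,\dots,\tau_4>0$, with $\tau_2,\tau_3,\tau_4\leq10^{-5}\tau_1$, such that for every rational $\kappa>0$ the numbers $\rho_m$ can be chosen to satisfy
\begin{enumerate}
\item[(a)] $\re g_{jk}=-1+\delta\ell_j(w_k)$ for $j,k\in\cC$;
\item[(b)] $g_{jk}=-1+\delta\ell_*(w_k)$ and $\re g_{kj}=-1$ for $j\leq4$, $k\in\cC$;
\item[(c)] $\re g_{jk}=O(\kappa)$, $\sum_{l=1}^4\im g_{lk}=0$ and $\gamma_j=i\tau_j+O(\kappa)$ for $j,k\leq4$.
\end{enumerate}
The constants in (c) do not depend on $\kappa$.
\end{lemma}

\begin{proof}
We start with the quartet. Take
\[\rho_{n_1+n_2}=\overline{\rho_{n_3+n_4}}=\kappa+\frac{i}{2\Omega},\]
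and $\rho=\kappa$ at the other sums and differences of two distinct quartet wave numbers. Then \eqref{eq:gamma} gives $\gamma_j=i\tau_j+O(\kappa)$ with $\tau_j$ real. As $\Omega\to\infty$,
\begin{align*}
\tau_1&=4\Omega^3-\tfrac1{2\Omega}Q_{34}(Q_{12}+Q_{22})+O(1)=2\Omega^3+O(\Omega),\\
\tau_2&=-\tfrac1{2\Omega}Q_{34}(Q_{12}+Q_{11})+O(1)=a\,n_1(n_1+n_2)\,\Omega+O(1),\\
\tau_3&=\tfrac1{2\Omega}Q_{12}(Q_{34}+Q_{44})+O(1)=-2a\,n_1n_2\,\Omega+O(1),
\end{align*}
and $\tau_4$ has the same expansion as $\tau_3$. Since $n_1<-n_2<0$, all four are positive for large $\Omega$, and $\tau_1$ dominates as required. For large $\Omega$ we also have $Q_{kk}\neq0$ for all $k$. For $k\leq4$, take $\re\rho_{2n_k}=\kappa$, and use \eqref{eq:gjj} to choose $\im\rho_{2n_k}$ so that $\sum_{l\leq4}\im g_{lk}=0$. This proves (c).

Now let $j<k$ with $k\in\cC$. The parameters $\rho^\pm=\rho_{n_j\pm n_k}$ affect only $g_{jk}$ and $g_{kj}$. For large $\Omega$, the numbers $Q_{jk}$, $Q_{jj}-Q_{kk}$ and $Q_{jk}+Q_{kk}$ are nonzero. With $p^\pm=\re(\rho^+\pm\rho^-)$, formula \eqref{eq:gjk} reads
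\[\re g_{jk}=-Q_{jk}^2p^+-Q_{jk}Q_{kk}p^-,\qquad \re g_{kj}=-Q_{jk}^2p^+-Q_{jk}Q_{jj}p^- .\]
This rational linear system is invertible. The values $(-1,-1)$ correspond to $\re\rho^\pm=1/(2Q_{jk}^2)>0$. So all nearby rational values are attained with rational $\re\rho^\pm>0$. We take $\im\rho^-=0$, and choose $\im\rho^+$ so that $\im g_{jk}=0$. Finally, the diagonal entries in (a) are obtained from \eqref{eq:gjj}.
\end{proof}

We also take $\delta$ so small that
\begin{equation}\label{eq:delta}
\delta|\ell_j(w_k)|\leq\tfrac1{20}\qquad\text{for }j\in\cC\cup\{*\},\ k\in\cC .
\end{equation}

\subsection{The explosive quartet}\label{sec:quartet}
Since all $\tau_j$ have the same sign, the four modes can grow together. This type of instability is known in nonlinear wave theory; see \cite{SaSe}. When $A_1A_2A_3A_4\neq0$, define $I_*>0$, $\xi_j$ and $\psi$ by
\[|A_j|^2=\tau_jI_*e^{2\xi_j}\quad(j\leq4),\qquad \sum_{j\leq4}\xi_j=0,\qquad \psi=\arg(A_1A_2A_3A_4)-\frac\pi2 .\]
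Set also
\[\Delta=\Big(\psi^2+\sum_{j\leq4}\xi_j^2\Big)^{1/2},\qquad \tau=\sqrt{\tau_1\tau_2\tau_3\tau_4},\qquad
\Gamma=\sum_{k\in\cC}\big(-1+\delta\ell_*(w_k)\big)|A_k|^2 .\]
Suppose that $\dot A=V(A)+e$ and $\Delta\leq1$. By (b) and (c), for $j\leq4$,
\[\frac{\dot A_j}{A_j}=\Gamma+i\Big(\omega_j+\sum_{k\leq4}\im g_{jk}|A_k|^2\Big)
+\tau I_*\big(e^{-2\xi_j-i\psi}+O(\kappa)\big)+O\big(|e|I_*^{-1/2}\big).\]
The common real term $\Gamma$ does not affect $(\xi,\psi)$. Neither does the second term, because it is imaginary and sums to zero over $j$. Hence
\[(\dot\xi,\dot\psi)=\tau I_*\big((-2\xi,-4\psi)+O(\Delta^2+\kappa)\big)+O\big(|e|I_*^{-1/2}\big).\]
Fix a small $\Delta_0\leq1/10$, and then $\kappa$ small. Whenever $\Delta\leq\Delta_0$, we get
\begin{align}
\dot\Delta&\leq-\tau I_*\big(\Delta-\Delta_0/4\big)+C|e|I_*^{-1/2},\label{eq:Delta}\\
\frac{d}{dt}\log I_*&=2\Gamma+\Theta I_*+O\big(|e|I_*^{-1/2}\big),\qquad \tau\leq\Theta(t)\leq3\tau,\label{eq:Istar}\\
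|A_j|&\leq|A_1|/100,\qquad j=2,3,4.\label{eq:dom}
\end{align}
All the $\rho_m$ are now fixed. It remains to choose $\eta$, which will be small.

\section{Error estimates and a break-down criterion}\label{sec:valid}
For a smooth solution of \eqref{eq:v}, set
\[A_j=\frac{\hat v(n_j)}{in_j},\qquad h=v-U(A),\qquad e=\dot A-V(A).\]
Then $h$ has no modes in $\cS_1\cup\{0\}$. Let $p$ be the $L^2$ norm of its projection onto the modes $\cS_2$. In this section the datum is assumed to be \emph{well prepared}:
\begin{equation}\label{eq:prepared}
0<r(0)<\eta^3,\qquad \|h(0)\|\leq r(0)^3,\qquad \|\pa_xv(0)\|_{L^\infty}<\eta^{3/2}.
\end{equation}
Let $[0,T_1)$ be the maximal interval on which the smooth solution exists and
\begin{equation}\label{eq:T1}
\|\pa_xv\|_{L^\infty}<1,\qquad 2a\nu^2r<0.9\,\eta .
\end{equation}

\subsection{$L^2$ energy estimate}
\begin{proposition}\label{prop:red}
If $\eta$ is small enough, then on $[0,T_1)$
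\[\|h\|\leq Cr^3/\eta,\qquad p\leq Cr^3,\qquad |e|\leq Cr^4,\qquad \|h\|_{L^\infty}\leq Cr^{4/3}.\]
In particular, $\|v\|_{L^\infty}\leq Cr$ and $|\dot r|\leq Cr^3$.
\end{proposition}

\begin{proof}
Put $B=F(U)e^{\cK U}$ and $G(x,y)=\big(F(U(x)+y)-F(U(x))\big)e^{W(x)}$. Define
\[\cN_1=G(x,h(x)),\qquad \cN_2=B\big(e^{\cK h}-1\big)-\cK h .\]
Then $F(v)e^W=B+\cK h+\cN_1+\cN_2$, and Lemma \ref{lem:normal} gives
\begin{equation}\label{eq:h}
\pa_th+DU(A)e=\cL h+\pa_x(\cN_1+\cN_2)+\cR .
\end{equation}
We argue by continuity. Assume that $\|h\|\leq C_1r^3/\eta$ and $p\leq C_2r^3$, with $C_1,C_2>1$ to be chosen. Write $C'$ for constants that may depend on $C_1$ and $C_2$.

Since $r\leq C\eta$, we have $\|h\|\leq CC_1r^2$. Since $|\pa_xh|\leq2$, interpolation gives
\[\|h\|_{L^\infty}\leq C\|h\|^{2/3}\leq C'r^{4/3}.\]
Moreover $\|\cK h\|_{H^1}\leq C(\eta\|h\|+p)\leq C'r^3$. For small $\eta$, it follows that $h$, $W$ and $\pa_xW$ are $O(r)$ in $L^\infty$, and that
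\begin{equation}\label{eq:N}
\|\cN_2\|_{H^1}+\|\cN_1+2aU_1h\|_{L^1}\leq C'r^4 .
\end{equation}

The Fourier coefficient of $U_1h$ at $n_j$ involves only the modes of $h$ in $\cS_2$, so it is $O(rp)$. Taking that coefficient in \eqref{eq:h} gives $|e|\leq C'r^4$. Hence $|\dot r|\leq Cr^3$, and $r$ stays positive. Projecting \eqref{eq:h} onto $\cS_2$ gives
\begin{equation}\label{eq:p}
\dot p\leq-cp+CC_1r^3 .
\end{equation}

Next we pair \eqref{eq:h} with $h$. For small $\eta$, $\int h\,\cL h\leq-\eta\|h\|^2$. For $|y|\leq Cr$,
\begin{equation}\label{eq:Gx}
\begin{aligned}
G_x(x,y)&=\big(F'(U+y)-F'(U)\big)U_xe^W+\big(F(U+y)-F(U)\big)W_xe^W\\
&=\big(-2aU_x+O(r^2)\big)y .
\end{aligned}
\end{equation}
Also $a|U_x|\leq2a\nu^2r+Cr^2$. Integrating by parts and using \eqref{eq:T1}, we get
\[\int h\,\pa_x\cN_1\,dx=\int\!\!\int_0^{h(x)}G_x(x,y)\,dy\,dx\leq0.95\,\eta\|h\|^2 .\]
The remaining terms of \eqref{eq:h} have $L^2$ norm at most $Cr^3+C'r^4$. So, for small $\eta$,
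\begin{equation}\label{eq:L2}
\frac{d}{dt}\|h\|\leq-0.05\,\eta\|h\|+Cr^3 .
\end{equation}
Because $|\dot r|/r\leq C\eta^2$, inequalities \eqref{eq:L2} and \eqref{eq:p} imply $\|h\|\leq Cr^3/\eta$ and $p\leq CC_1r^3$. Here $C$ is independent of $C_1$ and $C_2$. Choosing first $C_1$, then $C_2$, and finally $\eta$, we improve both assumptions.
\end{proof}

If $T_1<\infty$, the solution therefore continues beyond $T_1$, and one of the inequalities in \eqref{eq:T1} becomes an equality at $T_1$.

\subsection{Bounds on the slope}
\begin{proposition}\label{prop:slope}
Let $\eta$ be small enough.
\begin{enumerate}
\item If $T\leq T_1$ is finite and $r\leq\eta^3$ on $[0,T)$, then $T<T_1$.
\item If $T_1<\infty$ and $\|\pa_xv(T_1)\|_{L^\infty}=1$, then the solution breaks down at a time $T_*\in(T_1,T_1+1/a]$, and $\|v\|_{L^\infty}\leq C\eta$ on $[0,T_*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
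In case (1), we have $\mu\leq C\eta^3$ in \eqref{eq:riccati}. Thus $|d|$ is decreasing whenever $|d|=\eta^{3/2}$. So $\|\pa_xv\|_{L^\infty}\leq\eta^{3/2}$ on $[0,T)$, and \eqref{eq:T1} still holds at $T$.

In case (2), $\mu(T_1)\leq C\eta$. By the first equation in \eqref{eq:riccati}, $\mu\leq C\eta$ up to time $T_1+1/a$, as long as the solution exists. The second equation then gives $\dot d\leq-ad^2$ whenever $|d|\geq1$. So $d$ cannot reach $1$, and $d(T_1)=-1$ on some characteristic. There it tends to $-\infty$ within time $1/a$, unless the solution has already broken down.
\end{proof}

\subsection{Break-down of a stationary wave}
The next result turns growth of the first mode into a shock. It uses a range of amplitudes in which the remainder $h$ is still damped in $L^2$, but cannot stay regular at the points where characteristics converge.

\begin{proposition}\label{prop:break}
Let $\eta$ be small enough. Suppose that at some $t_0<T_1$
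\[2a\nu^2r=0.8\,\eta,\qquad |A_1|\geq0.95\,r .\]
Then $T_1<\infty$ and $\|\pa_xv(T_1)\|_{L^\infty}=1$. Hence the solution breaks down.
\end{proposition}

\begin{proof}
Let $T=\eta^{-3/2}$. On $[t_0,t_0+2T]\cap[0,T_1)$, Proposition \ref{prop:red} gives
\begin{equation}\label{eq:frozen}
A_j(t)=e^{i\omega_j(t-t_0)}A_j(t_0)+O(\eta^{3/2}).
\end{equation}
So the second inequality in \eqref{eq:T1} cannot fail by time $t_0+2T$. It suffices to prove $T_1\leq t_0+2T$.

Suppose instead that $T_1>t_0+2T$ for a sequence of solutions with $\eta\to0$. Translate $x$ so that the contribution of $A_1(t_0)$ to $aU_1$ is
\[-\frac{\alpha\eta}{\nu}\sin\nu x,\qquad \alpha=\frac{2a\nu^2|A_1(t_0)|}{\eta}\in[0.76,0.8].\]
On $[t_0,t_0+2T]$, the rest of $aU$ is at most $(0.04+o(1))\eta/\nu$ in size, and its derivative is at most $(0.04+o(1))\eta$. Moreover,
\[\|h\|=O(\eta^2),\qquad \|h\|_{L^\infty}=O(\eta^{4/3}),\qquad p=O(\eta^3).\]

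\emph{Step 1: a one-sided bound.} Let
\[\mathcal D=\{x:\operatorname{dist}(\nu x,2\pi\mathbb Z)\leq\pi/6\}.\]
The characteristic speed has the sign of $v$, so it points into $\mathcal D$ on $\pa\mathcal D$. Thus characteristics cannot leave $\mathcal D$ during $[t_0,t_0+2T]$. On $\mathcal D$ we have $\beta:=-aU_x/\eta\geq0.6$.

Write \eqref{eq:h} as
\[\pa_th-F'(v)e^W\pa_xh=-\eta h+G_x(x,h)+Y,\qquad Y=\cL_1h+\pa_x\cN_2+\cR-DU(A)e .\]
Since $\pa_x\cN_2=B_x(e^{\cK h}-1)+(Be^{\cK h}-1)\cL h$, we have
\[Y=O(\eta^3),\qquad \pa_xY=O(\eta^3+\eta^2|\pa_xh|).\]
Both $U_{xx}$ and $W_{xx}$ are $O(\eta)$. So the first line of \eqref{eq:Gx} gives $G_{xx}(x,h)=O(\eta|h|)$ and $G_{xy}(x,h)=-2aU_x+O(\eta^2)$. Along a characteristic, $h$ and $w=-\pa_xh$ therefore satisfy
\begin{align*}
\dot h&=(2\beta-1)\eta h+O(\eta^3),\\
\dot w&=-F''(v)e^Ww^2+\big(4\beta-1+O(\eta)\big)\eta w+O(\eta|h|+\eta^3).
\end{align*}
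Let $y=|h|+C_3\eta^2$, where $C_3$ is a large constant. In $\mathcal D$, using $F''<0$, we obtain
\[\dot y\leq(2\beta-1)\eta y,\qquad\text{and}\qquad \dot w\geq(4\beta-1.1)\eta w\quad\text{if }w\geq C_3y .\]
Hence the region $w\geq C_3y$ is forward invariant, and $\dot w\geq\eta w$ there. If a characteristic were in this region at some time in $[t_0,t_0+T]$, we would get $w(t_0+2T)\geq\eta^2e^{\eta T}\to\infty$. This contradicts \eqref{eq:T1}. Therefore
\begin{equation}\label{eq:onesided}
\pa_xh\geq-C_3\big(|h|+C_3\eta^2\big)\qquad\text{on }[t_0,t_0+T]\times\mathcal D .
\end{equation}

\emph{Step 2: the averaged equation.} Let $\langle\cdot\rangle$ be the time average over $[t_0,t_0+T]$. Along a subsequence, $\alpha$ converges and $\eta^{-2}\langle h\rangle\rightharpoonup H$ in $L^2$. We average \eqref{eq:h}, divide by $\eta^3$, and use \eqref{eq:N}.

The time derivative contributes $O(\eta^{1/2})$ in $L^2$. For fixed $m$, equation \eqref{eq:h} shows that $\frac{d}{dt}\hat h(m)=O(\eta^3)$. If $|j|\geq2$, then $\omega_j\neq0$, so \eqref{eq:frozen} and an integration by parts in time give $\langle A_j\hat h(m)\rangle=O(\eta^{7/2})$. Only the first mode of $U_1$ survives, and in the sense of distributions
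\begin{equation}\label{eq:H}
H+(\phi H)'=\Pi,\qquad \phi(x)=-\frac{2\alpha}{\nu}\sin\nu x .
\end{equation}
Here $\Pi=\lim\eta^{-3}\langle\cL_1h+\cR_3\rangle$ is a trigonometric polynomial of degree $3\nu$. Indeed, $\cS_2\subset[-2\nu,2\nu]$, so $\hat\Pi(3\nu)\neq0$ by Lemma \ref{lem:normal} and \eqref{eq:frozen}. Also $\hat H(2\nu)=0$, because $2\nu\in\cS_2$ and $p=O(\eta^3)$.

\emph{Step 3: $H$ has bounded variation.} By \eqref{eq:H}, $H$ is smooth where $\phi\neq0$. The zeros of $\phi$ with $\phi'<0$ lie in the interior of $\mathcal D$. There \eqref{eq:onesided} bounds $H'$ from below by an $L^2$ function, so $H'$ is locally a finite measure.

Now let $x_0$ be a zero with $\phi'(x_0)=2\alpha$. Near $x_0$, the equation $\phi\zeta'=\zeta$ has a solution $\zeta=|x-x_0|^{1/(2\alpha)}\zeta_0(x)$, with $\zeta_0$ smooth and positive. On the two sides of $x_0$,
\[H=\frac1{\zeta\phi}\Big(c_\pm+\int_{x_0}^x\zeta\,\Pi\Big).\]
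Since $H\in L^2$, we have $c_\pm=0$. Rescaling the interval of integration to $[0,1]$ shows that the remaining expression is smooth at $x_0$. Thus $H\in BV$, and $H_k:=\hat H(k\nu)=O(1/k)$.

\emph{Step 4: the contradiction.} In Fourier variables, \eqref{eq:H} gives
\[H_k+\alpha k\,(H_{k+1}-H_{k-1})=\hat\Pi(k\nu).\]
Put $S_k=|H_k|^2+|H_{k+1}|^2$. The case $k=3$, together with $H_2=0$, shows that $S_3>0$. For $k\geq4$ we have $H_{k-1}=H_{k+1}+H_k/(\alpha k)$, so
\[S_{k-1}\leq\Big(1+\frac1{\alpha k}+\frac1{\alpha^2k^2}\Big)S_k .\]
Hence $S_k\geq cS_3k^{-1/\alpha}$. Since $1/\alpha<2$, this contradicts $S_k=O(k^{-2})$.
\end{proof}

\section{Subcritical and supercritical data}\label{sec:proof}
For $k\in\cC$, write $I_k=|A_k|^2$, and let $R=\sum_{k\in\cC}I_k$. By \eqref{eq:dom}, we can fix $\Lambda\geq24/\tau$ so large that
\begin{equation}\label{eq:Lambda}
\Delta\leq\Delta_0,\quad I_*\geq\Lambda R\qquad\Longrightarrow\qquad |A_1|\geq0.95\,r .
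\end{equation}
We then fix a rational $\eta$, small enough for Section \ref{sec:valid} and for Section \ref{sec:super} below. This completes the definition of $K$.

\subsection{The initial data}
Given $N$ and $\epsilon_0$, take an integer $Z_0\geq(N+1)^2$ that exceeds a large constant. This constant depends only on the objects already fixed. Let $z^0$ be given by Proposition \ref{prop:machine}, and put $\varepsilon=2^{-Z_0^3}$. By rational approximation, compute $A^0\in\Q(i)^J$ for which
\[\Delta\leq\Delta_0/8,\qquad |\log(I_j/\varepsilon)-\ell_j(z^0)|\leq1/4\quad\text{for }j\in\cC\cup\{*\}.\]
Let $B_N$ be the ball of radius $\varepsilon^2$ centered at $u_*-U(A^0)(2\pi x)$. The center is a rational trigonometric polynomial of degree at most $2\nu$.

In this section, $o(1)$ refers to $Z_0\to\infty$ and is uniform in $N$. Since $z^0=O(Z_0^2)$, we have $|A^0_j|=\varepsilon^{1/2+o(1)}$ for every $j$. The algorithm increases $Z_0$ until the Fourier coefficients of the center show that $B_N$ lies within distance $\epsilon_0$ of $u_*$.

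For a datum in $B_N$, both $A(0)-A^0$ and $\|h(0)\|$ are $O(\varepsilon^2)$. So the datum is well prepared, and
\begin{equation}\label{eq:init}
\Delta(0)\leq\Delta_0/4,\qquad |\log(I_j(0)/\varepsilon)-\ell_j(z^0)|\leq1/2\quad\text{for }j\in\cC\cup\{*\}.
\end{equation}
Proposition \ref{prop:machine}, used at $s=0$, also gives $I_*(0)/R(0)=o(1)$.

\subsection{Global regularity when the machine does not halt}\label{sec:sub}
Let $[0,T_2)\subset[0,T_1)$ be the maximal interval on which
\begin{equation}\label{eq:phase1}
I_*<\Lambda R,\qquad \Delta<\Delta_0,\qquad R<2R(0),\qquad I_j>R^{3/2}\quad(j\in\cC\cup\{*\}).
\end{equation}
On this interval, $r^2\leq CR$ and $|e|I_j^{-1/2}\leq CR^{5/4}$. Define $s,z,\chi,\Xi$ by
\[\dot s=2\delta R,\qquad \dot z=2\delta\sum_{k\in\cC}I_kw_k,\qquad
\dot\chi=-2\sum_{k=1}^J|A_k|^2,\qquad \dot\Xi=\Theta I_*+2\sum_{k=1}^4|A_k|^2,\]
with initial values $0$, $z^0$, $\log\varepsilon$ and $0$. Note that $0\leq\dot\Xi\leq CI_*$. Lemma \ref{lem:tune} and \eqref{eq:Istar} give
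\begin{equation}\label{eq:logI}
\frac{d}{dt}\log I_j=\dot\chi+\ell_j(\dot z)+1_{\{j=*\}}\dot\Xi+O(R^{5/4}),\qquad j\in\cC\cup\{*\}.
\end{equation}
By \eqref{eq:delta}, $|\ell_j(\dot z)|\leq R/10$. Since $R=o(1)$, it follows that
\begin{equation}\label{eq:R}
-CR^2\leq\dot R\leq-R^2,\qquad \frac{d}{dt}\log\frac{I_j}{R}\geq-\frac R4 .
\end{equation}
Thus $R$ decreases, and each ratio $I_j/R^{3/2}$ increases. The total error is small, however long the interval is:
\begin{equation}\label{eq:total}
\int_0^{T_2}R^{5/4}dt\leq4R(0)^{1/4}=o(1).
\end{equation}
By \eqref{eq:Delta} and \eqref{eq:init}, $\Delta\leq\Delta_0/2$ on $[0,T_2)$. So the last three conditions in \eqref{eq:phase1} cannot fail. Also $r\leq\eta^3$ on $[0,T_2)$. Proposition \ref{prop:slope}(1) now shows that
\begin{equation}\label{eq:alt}
\text{either}\quad T_2=\infty,\qquad\text{or}\quad T_2<T_1\ \text{ and }\ I_*(T_2)=\Lambda R(T_2).
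\end{equation}

Integrate \eqref{eq:logI}, using \eqref{eq:init} and \eqref{eq:total}. We obtain
\[\log I_j=\chi+\ell_j(z)+1_{\{j=*\}}\Xi+b_j,\qquad |b_j|\leq1 .\]
Since $dz/ds=\sum_k(I_k/R)w_k$, the function $z(s)$ solves \eqref{eq:switch} exactly. If $T_2<\infty$, we extend the $b_k$ as constants beyond $s(T_2)$. So Proposition \ref{prop:machine} applies. Furthermore, on $[0,T_2)$,
\begin{equation}\label{eq:ratio}
I_*/R=\theta\,e^{\Xi+b_*},\qquad 0\leq\frac{d\Xi}{ds}\leq C\theta e^{\Xi}.
\end{equation}
As long as $s<\cT(N)$, it follows that $1-e^{-\Xi}\leq C/Z_0$. Hence $I_*/R\leq C/Z_0<\Lambda/2$. By \eqref{eq:alt},
\begin{equation}\label{eq:late}
T_2<\infty\quad\Longrightarrow\quad \cT(N)\leq s(T_2)\leq2\delta R(0)\,T_2 .
\end{equation}

If $\cT(N)=\infty$, we conclude that $T_2=T_1=\infty$. The solution is globally smooth. By \eqref{eq:R}, $\|v\|_{L^\infty}\leq C\sqrt R\leq Ct^{-1/2}$. This proves the first part of Theorem \ref{thm:main}.

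\subsection{Finite time break-down when the machine halts}\label{sec:super}
Let $\cT(N)<\infty$. If $T_2$ were infinite, the lower bound on $\dot R$ in \eqref{eq:R} would give $s\to\infty$. Proposition \ref{prop:machine} and \eqref{eq:ratio} would then give $\sup I_*/R\geq Z_0/3>\Lambda$, which is impossible. So the second alternative in \eqref{eq:alt} holds.

Let $[T_2,T_3)\subset[T_2,T_1)$ be the maximal interval on which $I_*>\Lambda R/2$ and $\Delta<\Delta_0$. On it, $I_*$ is comparable to $r^2$, so $I_*\leq C\eta^2$ and $|e|\leq CI_*^2$. Also $2\Gamma\geq-3R\geq-\tau I_*/4$. As $\eta$ is small, \eqref{eq:Istar} gives
\begin{equation}\label{eq:explode}
\dot I_*\geq\frac\tau2I_*^2 .
\end{equation}
Consequently,
\[\int_{T_2}^{T_3}|e|I_*^{-1/2}dt\leq C\int_{T_2}^{T_3}I_*^{-1/2}\dot I_*\,dt\leq C\eta ,\]
and \eqref{eq:Delta} gives $\Delta\leq3\Delta_0/4$. Moreover, $\re g_{jk}<0$ for all $j\in\cC$ and all $k$. Therefore
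\[\frac{d}{dt}\sqrt R\leq C|e|\leq C\dot I_*\leq C\eta\frac{d}{dt}\sqrt{I_*}\leq\Lambda^{-1/2}\frac{d}{dt}\sqrt{I_*},\]
and the inequality $I_*\geq\Lambda R$ persists. We conclude that $T_3=T_1$. This time is finite by \eqref{eq:explode}.

We claim that $\|\pa_xv(T_1)\|_{L^\infty}=1$. Otherwise $2a\nu^2r(T_1)=0.9\,\eta$, so $2a\nu^2r=0.8\,\eta$ at some $t_0\in(T_2,T_1)$. By \eqref{eq:Lambda}, Proposition \ref{prop:break} applies at $t_0$, and gives a contradiction.

Proposition \ref{prop:slope}(2) now yields break-down at a finite time larger than $T_2$, with $\|v\|_{L^\infty}\leq C\eta$ throughout. Since $R(0)=o(1)$, \eqref{eq:late} gives $T_*\geq\cT(N)$ in the original unit of time. The proof of Theorem \ref{thm:main} is complete.

\subsection{Proof of Theorem \ref{thm:undec}}
Apply Theorem \ref{thm:main} to a machine whose halting set $E$ is recursively enumerable but not decidable. The complement of $E$ is then not recursively enumerable.

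An algorithm as in (1), applied to the center of $B_N$, would decide $E$.

For (2), fix $\epsilon_0$, and suppose that every $B_N$ with $N\notin E$ contains an accepted datum. The balls with $N\in E$ contain none. The $C^1$ norm of a rational trigonometric polynomial is computable, so those lying in $B_N$ can be enumerated. Running the algorithm on all of them in parallel, for all $N$, would enumerate the complement of $E$. This is impossible.

For (3), a computable bound on $T_*$ would give a computable bound on $\cT(N)$ for $N\in E$. Running the machine for that many steps would decide $E$. \qed

\section{Further discussion}\label{sec:close}
Theorem \ref{thm:undec} shows that explicit sharp thresholds such as those of \cite{LT,HT} cannot be extended to all positive look-ahead kernels. Any general theory needs a structural assumption on $K$. Smoothness on the support is not enough. Neither is the absence of linearly growing modes: our kernels have $\re\lambda_m\leq0$ for all $m$, and yet arbitrarily small perturbations of the uniform flow break down.

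Monotonicity is a natural candidate for such an assumption. If $K\in C^1([-1,0])$, then
\[\re\lambda_m=-\frac1{2\pi}\int_{-1}^0K'(x)\,(1-\cos2\pi mx)\,dx .\]
A nonconstant kernel with $K'\geq0$ therefore has no neutral modes, and our construction does not apply to it.

The construction also uses periodicity, the exact mean density $u_*$, and exact relations among finitely many Fourier coefficients of $K$. It is stable under perturbations of the data within $\mathcal X$, but we make no such claim for perturbations of the kernel. In particular, we do not address the conjecture in \cite{LT} about finite-mass data for the SK kernel itself.

\appendix
\section{Simulation of a counter machine}\label{sec:app}
We prove Proposition \ref{prop:machine}. The correspondence between exponential rate laws and Lotka--Volterra systems, used in Section \ref{sec:sub}, is the quasi-monomial transformation of Brenig \cite{Brenig}. It was used in \cite{AFP} to show that replicator dynamics is Turing complete. Simulating machines by saturated linear maps is also classical \cite{SS}. The point of the construction below is to tolerate arbitrary bounded errors $b_k$ for all time. Constants in this appendix depend only on the machine, and $Z_0$ is large.

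\subsection{One step as a piecewise linear map}
Let $y=(Z,(X_l),(Y_q))$ consist of a unit $Z$, one coordinate for each counter, and one for each state. We say that $y$ \emph{represents} the configuration with state $q$ and counters $N_l$, \emph{with error} $\varrho$, if
\[Z>0,\qquad |X_l/Z-N_l|\leq\varrho,\qquad |Y_{q'}/Z-1_{\{q'=q\}}|\leq\varrho\qquad\text{for all }l,q' .\]
Write $[t]=t^+-(t-Z)^+$. We attach a \emph{gate} to each branch of each instruction:
\begin{itemize}
\item an increment at state $q$ has the gate $[3Y_q-Z]$;
\item the zero branch of a test of counter $l$ at $q$ has the gate $[3Y_q-Z-3X_l]$;
\item its decrement branch has the gate $[3Y_q-Z]-[3Y_q-Z-3X_l]$.
\end{itemize}
If $\varrho\leq1/6$, the gate of the branch being executed equals $Z$ exactly, and all other gates vanish.

Define a map $\mathcal M$ as follows. Replace each $Y_q$ by the sum of the gates of the branches leading to $q$. Add to $X_l$ the gates that increment counter $l$, and subtract those that decrement it. Then double all coordinates.

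If $y$ represents a non-halting configuration with error $\varrho\leq1/6$, then $\mathcal M(y)$ represents the next one with error $\varrho$ and unit $2Z$. Since $t=t^+-(-t)^+$, we can write
\[\mathcal M(y)=\sum_m\varphi_m(y)^+\,\mathbf f_m,\]
with finitely many rational linear forms $\varphi_m$ and rational vectors $\mathbf f_m$.

Call a map \emph{elementary} if it has the form $y\mapsto y+\beta(y)^+\bw$, where the linear form $\beta$ and the vector $\bw$ are rational and $\beta(\bw)=-1$. Such a map can remove the positive or the negative part of one coordinate, while adding prescribed multiples of it to the others.

Append one scratch coordinate for each $m$, and perform the following operations.
\begin{enumerate}
\item Clear the scratch coordinates.
\item Empty the main coordinates into them, so that the $m$-th holds $\varphi_m(y)$.
\item Remove the positive part of each, adding $\varphi_m(y)^+\mathbf f_m$ to the main coordinates.
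\item Clear the scratch coordinates again.
\end{enumerate}
From now on, $y$ includes the scratch coordinates. We have found elementary maps $\cP_j(y)=y+\beta_j(y)^+\bw_j$, $1\leq j<M$, whose composition $\cP=\cP_{M-1}\circ\dots\circ\cP_1$ applies $\mathcal M$ and sets the scratch coordinates to zero. By repeating the last map, we may assume that $M\geq100$. Finally, put $\beta_0(y)=2Y_{\rm halt}-Z$.

\subsection{The clock}
Choose rational unit vectors $\be_j\in\R^2=\mathbb C$, indexed by $j\in\mathbb Z/2M\mathbb Z$. They go once counterclockwise around the circle, with consecutive angles less than $1/20$. Let $z=(\zeta,y)$ with $\zeta\in\mathbb C$. The pairs $(\ell_k,w_k)$ are of two kinds:
\begin{align*}
\text{clock:}\quad&\ell=\be_j\cdot\zeta,& w&=((1+i)\be_j,0),&& 0\leq j<2M,\\
\text{register:}\quad&\ell=\be_{2j}\cdot\zeta+\beta_j(y),& w&=(0,\bw_j),&& 1\leq j<M .
\end{align*}
Set $\ell_*=\be_0\cdot\zeta+\beta_0(y)$. The initial point is $z^0=(Z_0^2\be_{-1},y^0)$. Here $y^0$ represents the initial configuration exactly, with unit $Z_0$ and zero scratch coordinates.

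Introduce a new time $\sigma$, where $d\sigma/ds\in(0,1]$ is the total weight of the clock indices in \eqref{eq:switch}. Let $\pi_j$ be the clock weights, normalized to have sum $1$. Then
\begin{equation}\label{eq:clock}
\frac{d\zeta}{d\sigma}=(1+i)\sum_j\pi_j\be_j,\qquad
\frac{dy}{d\sigma}=\sum_{j=1}^{M-1}\pi_{2j}\,e^{\beta_j(y)+O(1)}\bw_j,\qquad
\theta\frac{ds}{d\sigma}=\pi_0\,e^{\beta_0(y)+O(1)} .
\end{equation}
Let $\cA_j$ be the open arc from $\be_{j-1}$ to $\be_{j+1}$. By compactness, there is $c_1>0$ such that
\begin{equation}\label{eq:off}
\be_j\cdot\zeta\leq\max_l\be_l\cdot\zeta-c_1|\zeta|,\quad\text{and hence}\quad\pi_j\leq Ce^{-c_1|\zeta|},\qquad\text{if }\zeta/|\zeta|\notin\cA_j .
\end{equation}
For large $|\zeta|$, the vector $\sum\pi_j\be_j$ is thus within $1/10$ of $\zeta/|\zeta|$. It follows that
\[\frac{d|\zeta|}{d\sigma}\in[0.85,1.15],\qquad |\zeta|\frac{d\arg\zeta}{d\sigma}\in[0.85,1.15].\]

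So $\zeta$ spirals outward. In each revolution, it crosses the disjoint arcs $\cA_0,\cA_2,\dots,\cA_{2M-2}$ in order, and its modulus grows by a factor between $10$ and $10^4$. Let $\zeta^k$, $y^k$ and $Z^k$ denote the values at the start of revolution $k\geq0$. Then
\[10^kZ_0^2\leq|\zeta^k|\leq10^{4k}Z_0^2 .\]
The revolution takes a $\sigma$-time comparable to $|\zeta^k|$. We have $\pi_j\geq c$ whenever $\be_j$ is the direction nearest to $\zeta$. So the integral of $\pi_{2j}$ over the crossing of $\cA_{2j}$ is also comparable to $|\zeta^k|$.

\subsection{One revolution performs one step}
Consider revolution $k$, and assume for the moment that
\begin{equation}\label{eq:small}
|\beta_j(y)|\leq c_1|\zeta|/2\qquad\text{for }0\leq j<M .
\end{equation}
By \eqref{eq:off}, outside the arc $\cA_{2j}$ the $j$-th term of the equation for $y$ contributes a total displacement $O(1)$. In particular, $y=y^k+O(1)$ during the crossing of $\cA_0$.

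Let $j\geq1$, and let $y^{\rm in}$ be the value of $y$ on entering $\cA_{2j}$. During this crossing,
\[y=y^{\rm in}+\xi\,\bw_j+O(1),\qquad \frac{d\xi}{d\sigma}=\pi_{2j}\,e^{\beta_j(y^{\rm in})-\xi+O(1)},\]
where $\xi$ starts from $0$. Integration gives
\[e^\xi=1+e^{\beta_j(y^{\rm in})+O(1)}\int\pi_{2j}\,d\sigma .\]
Thus $\xi$ increases to the exit value $\beta_j(y^{\rm in})^++O(\log|\zeta^k|)$. The maps $\cP_j$ are Lipschitz. Therefore, throughout the revolution,
\begin{equation}\label{eq:step}
|y|\leq C\big(|y^k|+\log|\zeta^k|\big),\qquad\text{and}\qquad y^{k+1}=\cP(y^k)+O(\log|\zeta^k|).
\end{equation}

We prove by induction, for all finite $k\leq\cT(N)$, that $y^k$ represents the $k$-th configuration with error at most $1/6$, and that
\[(3/2)^kZ_0\leq Z^k\leq3^kZ_0,\qquad |y^k|\leq C(N+k+1)Z^k .\]
Suppose that this holds up to $k$. Since $N+1\leq\sqrt{Z_0}$, we have $|y^k|+\log|\zeta^k|\leq CZ_0^{-1/2}|\zeta^k|$. The first bound in \eqref{eq:step} then justifies \eqref{eq:small} by continuity. It also bounds $ds/d\sigma$, so the revolution is completed in finite $s$-time.

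If $k<\cT(N)$, the second bound in \eqref{eq:step} gives $Z^{k+1}=2Z^k+O(k+\log Z_0)$. The scratch coordinates of $y^{k+1}$ are $O(k+\log Z_0)$. The counters are at most $N+k+1$, so the representation error increases by at most
\[C\,\frac{(N+k+1)(k+\log Z_0)}{(3/2)^kZ_0}.\]
The sum of these quantities over all $k$ is $O(Z_0^{-1/2}\log Z_0)$, which is less than $1/6$. This closes the induction.

\subsection{The output}
Let $k<\cT(N)$. During the crossing of $\cA_0$, we have $\beta_0(y)\leq-\frac23Z^k+O(1)$. During the rest of the revolution, \eqref{eq:off} and \eqref{eq:small} apply to $\pi_0e^{\beta_0(y)}$. In both cases \eqref{eq:clock} gives
\[\theta\leq\theta\frac{ds}{d\sigma}\leq e^{-Z^k/2}.\]
Each revolution lasts at least one unit of $s$-time. Hence
\[\sup_{s<\cT(N)}\theta+\int_0^{\cT(N)}\theta\,ds\leq C\sum_{k\geq0}10^{4k}Z_0^2\exp\Big(-\frac12(3/2)^kZ_0\Big)\leq\frac1{Z_0}.\]

Finally, let $k=\cT(N)<\infty$. Consider the moment in revolution $k$ when $\zeta$ points in the direction $\be_0$. Then $\ell_*(z)\geq|\zeta|+Z^k/2$. By \eqref{eq:off} and \eqref{eq:small}, every other form is at most $|\zeta|$. So $\theta\geq ce^{Z_0/2}\geq Z_0$. This proves Proposition \ref{prop:machine}. \qed

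\begin{thebibliography}{99}
\bibitem{AFP} G. P. Andrade, R. Frongillo and G. Piliouras, \emph{No-regret learning in games is Turing complete}, arXiv:2202.11871.
\bibitem{AMP} E. Asarin, O. Maler and A. Pnueli, \emph{Reachability analysis of dynamical systems having piecewise-constant derivatives}, Theoret. Comput. Sci. 138 (1995).
\bibitem{Brenig} L. Brenig, \emph{Complete factorisation and analytic solutions of generalized Lotka--Volterra equations}, Phys. Lett. A 133 (1988).
\bibitem{CMP} R. Cardona, E. Miranda and D. Peralta-Salas, \emph{Turing universality of the incompressible Euler equations and a conjecture of Moore}, Int. Math. Res. Not. (2022).
\bibitem{CMPP} R. Cardona, E. Miranda, D. Peralta-Salas and F. Presas, \emph{Constructing Turing complete Euler flows in dimension 3}, Proc. Natl. Acad. Sci. USA 118 (2021).
\bibitem{CLY} J. Chen, Z. Luo and Z. Yin, \emph{Shock formation in traffic flow models with Arrhenius look-ahead interactions}, arXiv:2611.32449.
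\bibitem{ELT} S. Engelberg, H. Liu and E. Tadmor, \emph{Critical thresholds in Euler--Poisson equations}, Indiana Univ. Math. J. 50 (2001).
\bibitem{GBC} D. S. Gra\c ca, J. Buescu and M. L. Campagnolo, \emph{Boundedness of the domain of definition is undecidable for polynomial ODEs}, Electron. Notes Theor. Comput. Sci. 202 (2008).
\bibitem{HT} T. Hamori and C. Tan, \emph{Sharp critical thresholds for a class of nonlocal traffic flow models}, arXiv:2203.09220.
\bibitem{Korda} M. Korda, \emph{Lyapunov stability of polynomial vector fields is undecidable}, arXiv:2609.22058.
\bibitem{KP} A. Kurganov and A. Polizzi, \emph{Non-oscillatory central schemes for traffic flow models with Arrhenius look-ahead dynamics}, Netw. Heterog. Media 4 (2009).
\bibitem{Lee} Y. Lee, \emph{Wave breaking in a class of non-local conservation laws}, arXiv:1812.10406.
\bibitem{LL} Y. Lee and H. Liu, \emph{Thresholds for shock formation in traffic flow models with Arrhenius look-ahead dynamics}, Discrete Contin. Dyn. Syst. 35 (2015).
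\bibitem{LT} Y. Lee and C. Tan, \emph{A sharp critical threshold for a traffic flow model with look-ahead dynamics}, arXiv:1905.05090.
\bibitem{LiLi} D. Li and T. Li, \emph{Shock formation in a traffic flow model with Arrhenius look-ahead dynamics}, Netw. Heterog. Media 6 (2011).
\bibitem{Minsky} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.
\bibitem{Moore} C. Moore, \emph{Unpredictability and undecidability in dynamical systems}, Phys. Rev. Lett. 64 (1990).
\bibitem{Pol} P. Pol\'a\v cik, \emph{Complicated dynamics in scalar semilinear parabolic equations in higher space dimension}, J. Differential Equations 89 (1991).
\bibitem{SaSe} B. R. Safdi and H. Segur, \emph{Explosive instability due to four-wave mixing}, Phys. Rev. Lett. 99 (2007).
\bibitem{SS} H. T. Siegelmann and E. D. Sontag, \emph{On the computational power of neural nets}, J. Comput. System Sci. 50 (1995).
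\bibitem{SK} A. Sopasakis and M. A. Katsoulakis, \emph{Stochastic modeling and simulation of traffic flow: asymmetric single exclusion process with Arrhenius look-ahead dynamics}, SIAM J. Appl. Math. 66 (2006).
\bibitem{ST} Y. Sun and C. Tan, \emph{On a class of new nonlocal traffic flow models with look-ahead rules}, Phys. D 413 (2020).
\bibitem{Tao16} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016).
\bibitem{Tao17} T. Tao, \emph{On the universality of potential well dynamics}, Dyn. Partial Differ. Equ. 14 (2017).
\bibitem{TU} \emph{Turing's equations are Turing universal}, preprint, arXiv:2612.19500.
\end{thebibliography}

\end{document}
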